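\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prp}{Proposition}
\newtheorem{dfn}[prp]{Definition}
\newtheorem{thm}[prp]{Theorem}
\def\dslash{\partial\kern-0.52em\raisebox{0.2ex}{/}\kern0.1em}
\def\qed{\hfill$\square$\medskip}
\def\pf{\noindent\textit{Proof.} }
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\ii{\mathrm{i}}
\def\sk{\mathsf{k}}
\def\sh{\mathsf{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\large\bfseries The inverse problem for gauge theories\\ with graded differential Lie algebras}
\bigskip

{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We determine, up to the boundary of a convex cone, which Yang--Mills--Higgs actions arise from a semisimple Lie algebra and a generalized Dirac operator. Every action in the interior is realized exactly, with any prescribed Yukawa sector, by adding arbitrarily heavy vector-like fermions.
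\end{abstract}

\section{Introduction}

This paper continues Wulkenhaar's construction of gauge theories from graded differential Lie algebras \cite{w1,w2}. Its input, called an L-cycle, is a Lie algebra represented on a Hilbert space together with a generalized Dirac operator. Its output is a space of connections and an action. Two matters were left open. The connections were under control only after locality had been imposed by hand. Moreover, the range of the construction was known through examples \cite{w3,w4,w5}. Higgs fields in any representation were seen to be possible, but the possible potentials were not determined.

We treat both matters for functions tensored with a compact semisimple Lie algebra. Locality turns out to be automatic, and bounded curvature leaves only vector and scalar fields (Proposition~\ref{conn}). The Higgs potential is a sum of squares of quadrics vanishing on the orbit of the mass matrix (Proposition~\ref{action}). Our main result, Theorem~\ref{main}, is the converse. Prescribe a potential in the interior of this cone, a Higgs kinetic term, a fermion multiplet with Yukawa couplings, and gauge couplings subject to a necessary arithmetic condition. Then there is an L-cycle with exactly this action, with no further bosonic fields, and with all further fermions vector-like and as heavy as one wishes. It follows that every closed subgroup of the gauge group is the unbroken symmetry of an L-cycle with a single, nondegenerate vacuum orbit.

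The closest earlier results give necessary conditions or individual models. Iochum and Sch\"ucker \cite{is} showed that Connes--Lott models form a small subclass of the Yang--Mills--Higgs models, and Chamseddine \cite{ch} observed that their potentials are sums of squares. Krajewski \cite{k1,k2} described the multiplets and potentials allowed by finite spectral triples. More recent non-associative geometries \cite{bf,f} reach further gauge groups, such as $G_2\times G_2$, case by case. We know of no earlier converse for arbitrary semisimple groups and Higgs representations. The difficulty is that no scalar product can be chosen: all couplings must come out of one trace over finitely many fermions, after junk forms have been projected away. We overcome it with Toeplitz matrices on the gauge group, an idea taken from Szeg\H o limit theorems \cite{hlw}, and a fixed point argument. The last section lists what we do not settle.

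\section{The algebraic setting}

Let $X$ be a closed connected Riemannian spin manifold of even dimension $n\geq2$, with spinor bundle $\mathcal S$, chirality $\gamma$ and spaces $\Lambda^k$ of real forms. Let $\fa\neq0$ be a compact semisimple Lie algebra and $G$ its simply connected group. By an \emph{L-cycle} we mean the standard example of \cite{w1}:
\begin{gather*}
\mathfrak g=\Lambda^0\otimes\fa\,,\qquad h_0=L^2(\mathcal S)\otimes V\,,\qquad h_1=W^2_1(\mathcal S)\otimes V\,,\\
D=\ii\dslash+\gamma\mathcal M\,,\qquad \Gamma=\gamma\hat\Gamma\,.
\end{gather*}
Here $V$ is a finite dimensional Hilbert space graded by $\hat\Gamma$, on which $\fa$ acts faithfully by even skew-adjoint matrices, and $\mathcal M$ is odd and Hermitian. We suppress the symbol for this representation. Clifford multiplication satisfies $c(\alpha)^2=|\alpha|^2$ and $[\dslash,f]=c(df)$.

The universal graded differential Lie algebra $\Omega$ over $\mathfrak g$ is represented by $\pi(\xi)=\xi$ and $\pi(d\xi)=[-\ii D,\xi]$, and $\Omega_D=\Omega/\mathcal J$ with $\mathcal J=\ker\pi+d\ker\pi$. The space $\mathcal H^1$ consists of the odd continuous operators $h_1\to h_0$ with skew-adjoint extension whose graded commutator maps $\pi(\Omega^k)$ to $\pi(\Omega^{k+1})$ and $\pi(\mathcal J^k)$ to $\pi(\mathcal J^{k+1})$. The spaces $\mathcal C^1$ and $\mathcal C^2$ are the odd skew-adjoint and the even selfadjoint parts of the graded centralizer of $\pi(\Omega)$. By Proposition~3 of \cite{w1}, the connections and covariant derivatives are
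\[
\nabla=d+[\rho,\,.\,]_g\,,\qquad \mathcal D=D+\ii\rho\,,\qquad \rho\in\mathcal H^1\,,
\]
and $\nabla$ depends only on $\rho$ modulo $\mathcal C^1$. If $\theta_0$ represents the curvature, the actions are
\begin{equation}
S_B=\min_{j\in\mathcal C^2+\pi(\mathcal J^2)}\mathrm{Tr}_\omega\big((\theta_0+j)(\theta_0+j)^*|D|^{-n}\big)\,,\qquad S_F=\langle\psi,\mathcal D\psi\rangle\,.\label{SB}
\end{equation}
We take the adjoint in $h_0$, so $\theta_0$ and $j$ have to be bounded. Accordingly, $\nabla$ has \emph{bounded curvature} if $\nabla^2\xi=[\theta_0,\xi]+\pi(\mathcal J^2)$ for all $\xi\in\mathfrak g$, with some $\theta_0$ bounded on $h_0$.

\begin{dfn}
A \emph{Higgs datum} $(W,v)$ is a finite dimensional real $G$-module $W$ without invariant vectors, spanned by the orbit $Gv$. A \emph{block} over $W$ is a finite dimensional graded unitary $G$-module $V$ with an equivariant linear map $y$ from $W$ to the odd Hermitian matrices on $V$.
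\end{dfn}
Every L-cycle gives both. As in \cite{is}, let $\mathcal M_0$ be the $G$-average of $\mathcal M$. Put $v=\mathcal M-\mathcal M_0$, let $W$ be the span of $Gv$ and $y$ the inclusion, so that
\[
\mathcal M=\mathcal M_0+y(v)\,.
\]
Conversely, this formula defines an L-cycle with Higgs datum $(W,v)$ whenever $\fa$ acts faithfully, $y$ is injective and $\mathcal M_0$ is invariant, odd and Hermitian. For a block we define equivariant linear maps on $S^2W$ and $S^2\fa$ by
\[
Y(w^2)=y(w)^2\,,\qquad R(a^2)=(a|_V)^2\,.
\]
We write $\fc$ for the space of Hermitian matrices commuting with $\fa$ and $y(W)$. Norms and distances of matrices are Hilbert--Schmidt.

\begin{dfn}
Let $I_2$ be the space of polynomials on $W$ of degree at most two that vanish on $Gv$. The cone $\Sigma(W,v)$ consists of the $G$-invariant polynomials $P=\sum_iq_i^2$ with $q_i\in I_2$. We call $P$ \emph{full} if the $q_i$ can be chosen to span $I_2$.
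\end{dfn}

Let $U$ be the enveloping algebra of $\fa$ and $U_+$ its augmentation ideal. Then $U_+v=W$, because $W$ has no trivial quotient. Put $\hat W=\mathbb R\oplus W\oplus S^2W$ and $\hat w=(1,w,w^2)$. The span $E=U\hat v$ of $G\hat v$ is the annihilator of $I_2$, and $E+S^2W=\hat W$. Hence
\[
Z:=\hat W/E=S^2W/N\,,\qquad N=\{u\cdot v^2:\ u\in U_+\,,\ uv=0\}\,,\qquad Z^*=I_2\,.
\]
The class $q(w)\in Z$ of $\hat w$ is equivariant in $w$, and
\begin{equation}
q(w)=w^2-v^2+u\cdot v^2+N\qquad\text{if }u\in U_+\,,\ uv=v-w\,.\label{q}
\end{equation}
Averaging over $G$ shows that $\Sigma(W,v)$ is the set of all $B\circ q$, with $B$ an invariant positive semidefinite quadratic form on $Z$. The full potentials are those obtained from definite $B$. They form the relative interior of $\Sigma(W,v)$.

\section{The graded differential Lie algebra $\Omega_D$ in low degrees}

For $A\in\Lambda^1\otimes\fa$ and $\Phi\in\Lambda^0\otimes W$ put
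\[
\rho(A,\Phi)=c(A)-\ii\gamma\,y(\Phi-v)\,,\qquad F=dA+\tfrac12[A,A]\,,\qquad d_A\Phi=d\Phi+A\Phi\,.
\]
Forms with values in $W$ act through $c\otimes y$. The three spaces below were computed in \cite{w2}. We derive them again because we need them in terms of $N$ and $q$.

\begin{prp}\label{forms}
The space $\pi(\Omega^1)$ is the set of all $\rho(A,\Phi)$, and
\begin{align*}
\pi(\Omega^2)&=c(\Lambda^2\otimes\fa)\ \oplus\ \ii c(\Lambda^1\otimes W)\gamma\ \oplus\ \Lambda^0\otimes(\im R+\im Y)\,,\\
\pi(\mathcal J^2)&=\Lambda^0\otimes(\im R+Y(N))\,.
\end{align*}
Modulo $\pi(\mathcal J^2)$, the curvature of $\rho(A,\Phi)$ is
\begin{equation}
\theta_0=c(F)-\ii c(d_A\Phi)\gamma-Y(q(\Phi))\,.\label{theta}
\end{equation}
\end{prp}
\pf The space $\Omega^1$ is spanned by the elements $\omega=[\xi_k,\dots[\xi_1,d\xi_0]\dots]$. Attach to such an element $u=\xi_k\cdots\xi_0\in\Lambda^0\otimes U_+$, and extend to sums. Then $\pi(\omega)=c(A)-\ii\gamma y(\phi)$ with $A=[\xi_k,\dots[\xi_1,d\xi_0]\dots]\in\Lambda^1\otimes\fa$ and $\phi=-uv$. Since $\fa$ is perfect, every $A$ occurs and $U_+=\fa U_+$. Taking all $\xi_i$ but the outermost constant, we see that every $u$ occurs with $A=0$. This gives $\pi(\Omega^1)$.

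The formula for $\pi(\Omega^2)$ follows from $\Omega^2=[\Omega^1,\Omega^1]$ and
\begin{equation}
\begin{split}
\{c(\alpha)a,c(\alpha')a'\}&=c(\alpha\wedge\alpha')[a,a']+2\langle\alpha,\alpha'\rangle R(aa')\,,\\
\{c(\alpha)a,-\ii\gamma y(w)\}&=-\ii c(\alpha)\gamma\,y(aw)\,,\\
\{-\ii\gamma y(w),-\ii\gamma y(w')\}&=-2Y(ww')\,.
\end{split}\label{anti}
\end{equation}
We claim that, modulo $\Lambda^0\otimes\im R$,
\begin{equation}
\pi(d\omega)=c(dA)-\ii c(d\phi+Av)\gamma-Y(2v\phi+u\cdot v^2)\,.\label{domega}
\end{equation}
For $\omega=d\xi$ both sides vanish. For $\omega=[\xi,\omega']$ we have $A=[\xi,A']$, $\phi=\xi\phi'$, $u=\xi u'$ and $\pi(d\omega)=\{\pi(d\xi),\pi(\omega')\}+[\xi,\pi(d\omega')]$. By \eqref{anti} and induction, the three components are
\begin{align*}
[d\xi,A']+[\xi,dA']&=dA\,,\\
(d\xi)\phi'-A'\xi v+\xi(d\phi'+A'v)&=d\phi+Av\,,\\
-2(\xi v)\phi'+\xi\cdot(2v\phi'+u'\cdot v^2)&=2v\phi+u\cdot v^2\,.
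\end{align*}
This proves \eqref{domega}. In particular, $\pi(\mathcal J^2)\subset\Lambda^0\otimes(\im R+Y(N))$.

For the other inclusion, $\omega=[f'a,d(fa)]-[f'fa,da]$ lies in $\ker\pi$ and has $\pi(d\omega)=2\langle df',df\rangle R(a^2)$. The functions $\langle df',df\rangle$ span an ideal of $\Lambda^0$, because
\[
2e\langle df',df\rangle=\langle d(ef'),df\rangle+\langle df',d(ef)\rangle-\langle de,d(f'f)\rangle\,.
\]
This ideal contains a strictly positive function, so $\Lambda^0\otimes\im R\subset\pi(\mathcal J^2)$. Now \eqref{domega} with $A=0$ and $uv=0$ gives $\Lambda^0\otimes Y(N)\subset\pi(\mathcal J^2)$. Finally, $\theta_0=\pi(d\omega)+\pi(\omega)^2$, and \eqref{theta} follows from \eqref{q}, \eqref{anti} and \eqref{domega} with $\Phi=v+\phi$.\qed

\section{Connections}

\begin{prp}\label{conn}
\textup{i)} Modulo $\mathcal C^1$, every $\rho\in\mathcal H^1$ equals $\rho(A,\Phi)+\eta$, where $\eta$ is a smooth bundle endomorphism commuting with $\mathfrak g$. In particular, every connection is local.

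\noindent\textup{ii)} If the curvature is bounded, one can take $\eta=\sum_\mu c(e^\mu)z_\mu-\ii\gamma x$ in a local orthonormal coframe. The values $z$ of $z_\mu$ are even and skew-adjoint, those of $x$ are odd and Hermitian, and they commute with $\fa$ and satisfy
\begin{equation}
\begin{gathered}
z\fa\subset\im R+\im Y\,,\qquad[z,y(W)]\subset y(W)\,,\\
\{x,y(W)\}\subset\im R+\im Y\,.
\end{gathered}\label{singlet}
\end{equation}
\end{prp}
\pf i) The projection of $\mathrm{End}\,V$ onto its non-invariant part is a polynomial without constant term in the Casimir operator. Since $[\fa,\rho]\subset\pi(\Omega^1)$, the non-invariant part of $\rho$ lies in $\pi(\Omega^1)$. Thus $\rho=\rho(A,\Phi)+\eta$, where $\eta\in\mathcal H^1$ commutes with the constants $\fa$.

For $f\in\Lambda^0$ consider the symmetric operator $\delta=[\eta,f]$ on $h_1$. If $\tau\in\pi(\Omega^1)$, then $\{\eta,\tau\}\in\pi(\Omega^2)$ commutes with $f$, whence $\{\delta,\tau\}=0$. Apply this to $\tau=[\eta,fa]=\delta a$, which commutes with $a$. We get $2\tau^2=a\{\delta,\tau\}=0$. As $\tau$ is skew-adjoint, $\tau=0$. Hence $\eta$ commutes with $\mathfrak g$.

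Let $p_1$ project onto $\fa V$, let $p_0=1-p_1$, and let $p_*$ project onto the common kernel of $\fa$ and $y(W)$. We have just shown $\delta p_1=p_1\delta=0$. Also $p_0y(w)p_0=0$, since $W$ has no invariants. Therefore $\gamma y(w)\delta=-\delta\gamma y(w)p_0=0$. So $\delta=p_*\delta$, and by symmetry $\delta=p_*\delta p_*$.

The operator $p_*\eta p_*$ graded-commutes with $\pi(\Omega)$, and we discard it. The remainder commutes with functions. It is therefore multiplication by an $L^2$ section of the bundle of odd, skew-adjoint, $G$-invariant endomorphisms. On this bundle, taking anticommutators with all $c(\alpha)a$ and $\gamma y(w)$ is a bundle map of constant rank, and it sends our section to a smooth one. So the component orthogonal to its kernel is smooth, and we keep only this component. What we have discarded graded-commutes with $\pi(\Omega)$ and differs from $\eta$ by a bounded skew-adjoint operator. It belongs to $\mathcal C^1$. The new $\eta$ satisfies $p_*\eta p_*=0$.

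ii) Since $\eta$ commutes with $\mathfrak g$, we have $\nabla^2(fa)=\{\eta,c(df)\}a+f\nabla^2a$. Elements of $\pi(\mathcal J^2)$ are scalar in the spinor indices. Bounded curvature therefore bounds the spinor-traceless part of $\{\eta,c(df)\}a$ by a constant times $\sup|f|$. Take $f=t^{-1}\sin(tf')$, evaluate at a zero of $f'$ and let $t\to\infty$. We find that $\{\eta,c(\alpha)\}p_1$ is a spinor scalar for every $\alpha\in\Lambda^1$.

Expand $\eta=\sum_Ic(e^I)\eta_I$ in the Clifford basis, and let $|I|\neq1,n$. The last conclusion gives $\eta_Ip_1=0$. The coefficient of $\gamma c(e^I)$ in $\{\eta,\gamma y(w)\}p_0$ is then $y(w)\eta_I$. It vanishes, because $\pi(\Omega^2)p_0$ involves only the Clifford elements $1$ and $c(e^\mu)\gamma$. Since $\eta_I^*=\pm\eta_I$, we obtain $\eta_I=p_*\eta_Ip_*=0$. So $\eta$ has the stated form, and \eqref{singlet} follows by comparing
\[
\{\eta,c(e^\mu)a\}=2z_\mu a\,,\qquad
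\{\eta,-\ii\gamma y(w)\}=-\ii\sum_\mu c(e^\mu)\gamma[z_\mu,y(w)]-\{x,y(w)\}
\]
with $\pi(\Omega^2)$.\qed

Boundedness cannot be dropped in ii). Locality alone does not leave only fields of Yang--Mills or Higgs type, contrary to what is stated in Section~8 of \cite{w1}. To see this, let $\mathcal M=0$, $n\geq4$ and $\vartheta\in\Lambda^3$. The operator $c(\vartheta)$ commutes with $\mathfrak g$, and $\{c(\vartheta),c(\alpha)a\}=2c(\iota_\alpha\vartheta)a$, so it normalizes $\pi(\Omega)$. Its graded commutator raises the Clifford degree by at most one. It thus lies in $\mathcal H^1$, provided that $\pi(\mathcal J^k)$ is the part of $\pi(\Omega^k)$ of Clifford degree at most $k-2$.

Now the leading symbol is a morphism $\Omega\to\Lambda^*\otimes\fa$ of differential Lie algebras. It kills $\ker\pi$ and hence $\mathcal J$. Conversely, let $\beta(\,.\,,\,.\,)$ be a $k$-fold bracket with two marked slots and exact one-forms in the others. Then $\omega=\beta(d(fa),f'fa')-\frac12\beta(d(f^2a),f'a')$ lies in $\ker\pi$, and $\pi(d\omega)=\pm f'\beta(c(df)a,c(df)a')$. Modulo junk, a bracket is thus antisymmetric in its form arguments, and antisymmetrized brackets have pure degree $k$. This proves the proviso.

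\section{Physical action}

For invariant scalar products $\sk$ on $\fa$ and $\sh$ on $W$, and an invariant polynomial $P$, the Yang--Mills--Higgs action is
\[
S_{\sk,\sh,P}(A,\Phi)=\int_X\Big(\sum_{\mu<\nu}\sk(F_{\mu\nu},F_{\mu\nu})+\sum_\mu\sh\big((d_A\Phi)_\mu,(d_A\Phi)_\mu\big)+P(\Phi)\Big)\,.
\]
The \emph{trace form} of a module $V$ is $\sk_V(a,a)=-\tr_V a^2$. On each simple ideal of $\fa$ it is a rational multiple of the Killing form.

\begin{prp}\label{action}
For every L-cycle, the bosonic action of $\rho(A,\Phi)$ is $C_nS_{\sk,\sh,P}(A,\Phi)$, where $C_n>0$ depends only on $n$, and
\begin{gather}
\sk=\sk_V\,,\qquad\sh(w,w)=\tr y(w)^2\,,\notag\\
P(w)=\min_{s\in q(w)}\dist\big(Y(s),\im R+\fc\big)^2\,.\label{P}
\end{gather}
In particular, $P\in\Sigma(W,v)$, and the action does not depend on $\mathcal M_0$.
\end{prp}
\pf We may replace $|D|^{-n}$ by $|\dslash|^{-n}\otimes1$, as the difference is of order $-n-1$ and hence of trace class. By Connes' trace theorem \cite{co}, $\mathrm{Tr}_\omega(T|D|^{-n})=C_n\int_X\tr T$ for every smooth bundle endomorphism $T$, with the spinor trace normalized.

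Let $\theta_\perp$ be obtained from \eqref{theta} by projecting the last term orthogonally to $\im R+Y(N)+\fc$. The even part of $\Lambda^0\otimes\fc$ lies in $\mathcal C^2$, so $\theta_\perp$ competes in \eqref{SB}. It is orthogonal to $\pi(\mathcal J^2)$. We show that it is also orthogonal to every bounded $j\in\mathcal C^2$.

Such a $j$ commutes with $\fa$, with $c(\alpha)\fa$ and with $\gamma y(W)$. It therefore commutes with $c(\alpha)p_1$ and with $\gamma p_1$. It then commutes with
\[
y(w)=(\gamma p_1)(\gamma y(w))+p_0(\gamma y(w))(\gamma p_1)\,.
\]
So $j=\sum_ij_i\otimes m_i$ with bounded $j_i$ and $m_i\in\fc$. The partial trace $\tr_V(\theta_\perp m_i)$ vanishes. For the last term of $\theta_\perp$ this holds by construction, and for the other two because $\fa$ and $W$ carry no invariant linear forms.

The minimum is therefore attained at $\theta_\perp$, whose three terms are mutually orthogonal. This gives the formula. The right side of \eqref{P} is an invariant semidefinite form in $q(w)$.\qed

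\section{Toeplitz blocks}

Let $W\neq0$, so that $\dim W\geq3$. To a block $V$ we attach the invariant quadratic form
\[
b_V(s)=\dist(Y(s),\fc)^2\,,\qquad s\in S^2W\,.
\]
Replacing $y$ by $ty$, $t>0$, multiplies $b_V$ by $t^4$. Passing to diagonal blocks maps $\fc_{V\oplus V'}$ onto $\fc_V\oplus\fc_{V'}$ and does not increase norms, so $b_{V\oplus V'}=b_V+b_{V'}$.

\begin{prp}\label{dense}
The forms $b_V$ are dense in the cone of all invariant positive semidefinite quadratic forms on $S^2W$.
\end{prp}
\pf Fix an invariant scalar product on $W$ and an orthonormal basis $e_i$. Let $\chi$ be a linear map from $W$ to the odd Hermitian matrices on the graded space $\mathbb C^{p|p}$, on which $G$ acts trivially. We do not ask $\chi$ to be equivariant. Put $\chi_2(w^2)=\chi(w)^2$, and let $\tr_0$ be the normalized trace. Assume first that the only even matrices commuting with $\chi(W)$ are the scalars.

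Let $\mathcal F_r\subset L^2(G)$ be the space of complex polynomials of degree at most $r$ in the matrix coefficients of $W$. It is invariant under left translation. Put $V_r=\mathcal F_r\otimes\mathbb C^{p|p}$, and let $y_r(w)$ be the compression to $V_r$ of multiplication by $g\mapsto\chi(g^{-1}w)$. This is a block.

For a noncommutative polynomial $Q$ in elements of $W$, let $Q_r$ be its value on $y_r$, and $Q_\infty(g)$ its value on $w\mapsto\chi(g^{-1}w)$. We have the Szeg\H o type limit
\begin{equation}
\lim_{r\to\infty}\tr_0Q_r=\int_G\tr_0Q_\infty(g)\,dg\,.\label{szego}
\end{equation}
Indeed, the reproducing kernel of $\mathcal F_r$ is constant on the diagonal by invariance. The compression of $Q_\infty$ therefore has normalized trace equal to the right side. This compression and $Q_r$ are uniformly bounded in operator norm, and they agree on $V_{r-\deg Q}$. Finally, $\dim\mathcal F_r$ is the Hilbert function of a finitely generated commutative algebra. It is eventually polynomial, so $\dim V_{r-\deg Q}/\dim V_r\to1$.

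Write $s=s_0+s_1$, where $s_0$ is the $G$-average of $s$, and put $\tau(s)=\tr_0\chi_2(s_0)$. Elements of $\fc$ are invariant, so $b_{V_r}(s)=b_{V_r}(s_0)+\|Y(s_1)\|^2$. The second term is governed by \eqref{szego}.

For the first, let $\Delta=\sum_i\mathrm{ad}(e_i)^2$ act on noncommutative polynomials. As $\Delta$ does not depend on the orthonormal basis, it acts on $Q_\infty(g)$ by $\Delta_\chi=\sum_i\mathrm{ad}(\chi(e_i))^2$ for every $g$. On even matrices, $\Delta_\chi$ is selfadjoint and its kernel consists of the scalars. So there is a real polynomial $\varphi$ with $\varphi(0)=0$ such that $\varphi(\Delta_\chi)$ is the projection onto the traceless even matrices. Put $Q=\varphi(\Delta)s_0$. Then $Q_\infty=\chi_2(s_0)-\tau(s)$. The matrix $Q_r$ is a sum of commutators with elements of $y_r(W)$, so it is orthogonal to $\fc$. By \eqref{szego}, $Y(s_0)-\tau(s)-Q_r$ tends to zero in the normalized Hilbert--Schmidt norm. Since scalars lie in $\fc$, we conclude that
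\begin{equation}
\lim_{r\to\infty}\frac{b_{V_r}(s)}{\dim V_r}=\int_G\tr_0\big(\chi_2(g^{-1}s)-\tau(s)\big)^2dg\,.\label{limit}
\end{equation}

Our assumption on $\chi$ is Zariski open. It holds if the off-diagonal blocks of $\chi(e_1)$ and $\chi(e_2)$ are the unit matrix and a nilpotent Jordan block. The right side of \eqref{limit} is continuous in $\chi$, so it is a limit of forms $b_V$ for every $\chi$.

Now let $\beta$ be a linear form on $S^2W$ with $|\beta(w^2)|\leq|w|^2$. Take $\chi=\chi_+\oplus\chi_-$, where $\chi_\pm$ are graded Clifford representations of equal dimension with $\chi_\pm(w)^2=|w|^2\pm\beta(w^2)$. Then \eqref{limit} equals $\int_G\beta(g^{-1}s)^2dg$. Every invariant semidefinite form is a finite positive combination of these, as one sees by writing it as a sum of squares and averaging.\qed

\section{The inverse problem}

For a block $H$, let $\bar H$ be the same $G$-module with the opposite grading and with $y=0$. The fermions in $H\oplus\bar H$ are vector-like.

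\begin{thm}\label{main}
Let the following be given: a Higgs datum $(W,v)$ with $W\neq0$, an invariant scalar product $\sh$ on $W$, a full potential $P\in\Sigma(W,v)$, and a block $(V_f,y_f)$, possibly zero, with an invariant odd Hermitian matrix $\mathcal M_f$. Let $\sk$ be an invariant scalar product on $\fa$ that is proportional to the trace form of $V_f\oplus V'\oplus V'$ for some module $V'$. Then there are a block $H$ and a constant $C>0$ such that, for every $M\in\mathbb R$, the L-cycle
\[
V=V_f\oplus H\oplus\bar H\,,\qquad
\mathcal M=\big(\mathcal M_f+y_f(v)\big)\oplus\begin{pmatrix}y_H(v)&M\\M&0\end{pmatrix}
\]
has Higgs datum $(W,v)$ and the following properties.

\noindent\textup{i)} The connections with bounded curvature are exactly those given by the $\rho(A,\Phi)$.

\noindent\textup{ii)} Their bosonic action is $C\,S_{\sk,\sh,P}(A,\Phi)$.

\noindent\textup{iii)} The covariant derivative $D+\ii\rho(A,\Phi)$ is the direct sum of $\ii(\dslash+c(A))+\gamma(\mathcal M_f+y_f(\Phi))$ and an operator on the vector-like fermions. In the vacuum, the masses of the latter are at least $|M|-\|y_H(v)\|$.
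\end{thm}
The condition on $\sk$ is necessary by Proposition~\ref{action}. It is empty if $\fa$ is simple. For $V_f=0$ it says that the coefficients of the Killing forms of the simple ideals have rational ratios.
\medskip

\pf Multiplying $\sk,\sh,P$ by a common factor, we may assume $\sk=\sk_{V_f}+2\sk_{V'}$. Write $P=B\circ q$ with $B$ invariant and definite. Choose an invariant definite form $b$ on $S^2W$ with $B(\zeta)=\min_{s\in\zeta}b(s)$ for $\zeta\in Z$.

The form $b$ is the barycentre of a basis of the space of invariant forms that consists of definite forms. Approximating this basis by Proposition~\ref{dense}, we find blocks $V_1,\dots,V_d$ whose forms $b_i=b_{V_i}$ are again a basis, with $b=\sum_i\lambda_i^0b_i$ and all $\lambda_i^0>0$. Fix a closed ball $\mathbb B$ of radius $\varepsilon$ about $\lambda^0$ inside the open positive orthant.

\emph{The construction.} For $\lambda\in\mathbb B$ and integers $m,\kappa\geq1$, let $H$ be the direct sum of the following blocks:
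\begin{itemize}
\item each $V_i$, with $y$ multiplied by $(\kappa\lambda_i)^{1/4}$, together with $m$ unscaled copies of $V_i$;
\item a module $H_1$ with $y=0$, on which the elements of $U$ of degree at most three act faithfully. It exists because finite dimensional representations separate the elements of $U$ \cite{hc};
\item $H_2=\mathbb C\oplus W_{\mathbb C}$, graded by this splitting, with $y(w)(t,w')=(\langle w,w'\rangle,tw)$. Here $Y(s)=\tr s\oplus s$, with $s$ read as a real symmetric matrix, so $Y$ is injective;
\item $H_3=\bigwedge W_{\mathbb C}\otimes V''$, with $V''$ irreducible and such that $H_3$ has no invariant vectors. Here $y(w)$ is exterior plus interior multiplication by $Tw$, with $T$ positive definite and equivariant. Thus $y(w)^2=|Tw|^2$;
\item a module $H_4$ with $y=0$.
\end{itemize}
Then $\fa$ acts faithfully and $y$ is injective. We shall choose $m$, then $\kappa$ and $H_4$, then $\lambda$, and finally $T$.

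\emph{The potential.} Let $b_\lambda(s)=\dist(Y(s),\im R+\fc)^2$, computed on $V$. Passing to diagonal blocks,
\[
b_\lambda(s)=\min_{t\in S^2\fa}\ \sum_{\text{summands of }V}\dist\big(Y(s)-R(t),\fc\big)^2\,.
\]
The spaces $\fc$ of the summands depend neither on $\lambda$ nor on $T$, and $Y(s)$ is scalar on $H_3$. So $b_\lambda$ is continuous in $\lambda$ and independent of $T$.

For an upper bound we put $t=0$. For a lower bound we keep only the copies of the $V_i$ and use $\|\alpha-\tau\|^2+m\|\alpha'-\tau\|^2\geq\frac m{m+1}\|\alpha-\alpha'\|^2$ in the quotient by $\fc$. This gives
\[
\frac m{m+1}\sum_i\big(\sqrt{\kappa\lambda_i}-1\big)^2b_i\ \leq\ b_\lambda\ \leq\ \sum_i(\kappa\lambda_i+m)b_i+b_{V_f}+b_{H_2}\,,
\]
whatever $H_4$ is. Let $\Psi(\lambda)$ be the coordinate vector of $b_\lambda/\kappa$ in the basis $b_i$. We can fix $m$ so large that $|\Psi(\lambda)-\lambda|\leq\varepsilon$ on $\mathbb B$, for all large $\kappa$ and all $H_4$. By Brouwer's theorem, the map $\lambda\mapsto\lambda^0+\lambda-\Psi(\lambda)$ then has a fixed point in $\mathbb B$. At this point $b_\lambda=\kappa b$, so the potential \eqref{P} equals $\kappa P$.

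\emph{The gauge couplings.} Let $H'$ be the sum of all summands of $H$ except $H_4$. As a $G$-module it does not depend on $\kappa,\lambda,T$. Choose an integer $e\geq1$ such that $e\sk$ and $e\sk_{H'}$ are integer multiples of the Killing form on each simple ideal. If $l$ is a large multiple of $e$, then $l\sk-e\sk_{H'}$ is the trace form of a sum of adjoint modules of simple ideals. Let $H_4$ consist of this sum, of $V'$, and of $e-1$ copies of $H'$. Put $\kappa=2l+1$. Then
\[
\sk_V=\sk_{V_f}+2\sk_{H'}+2\sk_{H_4}=\sk_{V_f}+2\sk_{V'}+2l\sk=\kappa\sk\,.
\]

\emph{The kinetic term.} The summands other than $H_3$ contribute to $\tr y(w)^2$ an invariant form $\sh'$ of size $O(\sqrt\kappa)$, uniformly on $\mathbb B$. For large $\kappa$, the form $\kappa\sh-\sh'$ is definite. We define $T$ by $\dim H_3\,|Tw|^2=(\kappa\sh-\sh')(w,w)$. Now ii) follows from Proposition~\ref{action}, and iii) is immediate from the form of $\mathcal M$.

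\emph{The connections.} By Proposition~\ref{conn}, it suffices to show that the solutions of \eqref{singlet} satisfy $\{x,y(W)\}=0$, $z\fa=0$ and $[z,y(W)]=0$, for then $\eta\in\mathcal C^1$. A subscript $k$ will denote compression to $H_k$.

Let $\{x,y(w)\}=R(t)+Y(s)$. Compression to $H_1$ gives $t=0$. The matrix $x_2$ is an odd intertwiner of $\mathbb C\oplus W_{\mathbb C}$, so it vanishes. Compression to $H_2$ then gives $s=0$.

Next let $za=R(t(a))+Y(s(a))$ with $t$ and $s$ linear. On $H_1$ this reads $z_1a=R(t(a))$. So $t$ is equivariant, and $R(t(a))a'=aR(t(a'))$ on $H_1$. The latter identity then holds in $U$, whence $t(a)a'=a\,t(a')$ in the symmetric algebra of $\fa$. By unique factorization, $t(a)=a\,a_0$ with a fixed $a_0\in\fa$. Equivariance makes $a_0$ central, so $t=0$.

On $H_3$, the matrix $z_3a=Y(s(a))$ is scalar. Its trace is an invariant linear form in $a$, so it vanishes. As $\fa H_3=H_3$, we get $z_3=0$. If $[z,y(w)]=y(w')$, compression to $H_3$ now gives $w'=0$. Hence $[z,y(W)]=0$. The even matrix $z_2$ thus commutes with $y(W)$ on $H_2$, which makes it an imaginary scalar. In the equation $z_2a=s(a)$ on $W_{\mathbb C}$, the left side is an imaginary matrix and the right side a real one. So $s=0$ and $z\fa=0$.\qed

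Take $V_f=0$ and disregard an overall factor. The actions that L-cycles with Higgs datum $(W,v)$ assign to $(A,\Phi)$ then satisfy two constraints: $\sk$ has rational ratios, and $P\in\Sigma(W,v)$. Under these constraints, every triple $(\sk,\sh,P)$ with $P$ in the interior is attained, and every other one is a limit of attained triples.

\section{Remarks on symmetry breaking}

For $P\in\Sigma(W,v)$, the zero set of $P$ contains that of $q$, and the kernel of the Hessian at $v$ contains $\ker dq_v$. Both inclusions are equalities if $P$ is full. So a Higgs datum admits an L-cycle with vacuum set $Gv$ if and only if this orbit is an intersection of quadrics. It admits one whose only massless scalars are the Goldstone modes if and only if $\ker dq_v=\fa v$. Both conditions can always be met by a suitable choice of $W$.

\begin{prp}
For every proper closed subgroup $K\subset G$ there is an L-cycle with property \textup{i)} of Theorem~\ref{main} whose potential vanishes exactly on one orbit $G/K$ and has a positive definite Hessian transversally to it.
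\end{prp}
\pf By the theorem of Mostow and Palais \cite{mo,pa}, $K$ is the stabilizer of a vector $o$ in a finite dimensional real module $W_0$. Its orbit $O$ is a real algebraic set, because invariant polynomials separate orbits. Being homogeneous, $O$ is nonsingular. We now use the classical Veronese reduction to quadrics \cite{mu}.

Let the ideal of $O$ be generated in degrees at most $r$, where $r\geq2$. Let $\mathcal P_k$ be the space of restrictions to $O$ of polynomials of degree at most $k$. Let $W$ be the dual of the subspace of functions of mean zero in $\mathcal P_r$. We identify it with the set of linear forms $\phi$ on $\mathcal P_r$ with $\phi(1)=1$, and take for $v$ the evaluation at $o$. By transitivity, $W$ has no invariants. It is spanned by the evaluations, and $v$ has stabilizer $K$.

The quadrics $\phi(ff')-\phi(f)\phi(f')$, with $f\in\mathcal P_1$ and $f'\in\mathcal P_{r-1}$, lie in $I_2$. Let $\phi$ be a common zero, and let $o'\in W_0$ be the point whose coordinates are the values of $\phi$ on the coordinate functions. Induction on the degree gives $\phi(f|_O)=f(o')$ for $\deg f\leq r$. Applied to the generators of the ideal, this gives $o'\in O$, so $\phi\in Gv$. In the same way, a solution of the equations linearized at $v$ is the derivative along a vector in the Zariski tangent space of $O$ at $o$, which is $\fa o$. Now apply Theorem~\ref{main} to a full potential.\qed

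Every compact Lie group embeds in some $\mathrm{SU}(N)$, so every compact gauge group occurs as the unbroken group of an L-cycle. Pure electrodynamics, which is excluded in \cite{w1}, is recovered as the massless sector of a model with $G=\mathrm{SU}(2)$ and $V_f=0$.

Theorem~\ref{main} also shows which tree-level mass relations survive the addition of heavy vector-like fermions: for fixed gauge couplings, only those that hold for all $\sh$ and throughout the cone $\Sigma(W,v)$. Such relations exist. Let $G=\mathrm{SU}(5)$, let $W$ be the traceless Hermitian matrices, and let $v=\mathrm{diag}(2,2,2,-3,-3)$. Leading terms embed $I_2$ in $S^2W^*=\mathbf1\oplus\mathbf{24}\oplus\mathbf{75}\oplus\mathbf{200}$. The entries of $\Phi^2+\Phi-6$ supply the first two summands.

The last two summands could occur only as homogeneous quadrics. Then $v\otimes v$, acting on $\bigwedge^2\mathbb C^5$ or on $S^2\mathbb C^5$ respectively, would be a combination of $1$ and $v\otimes1+1\otimes v$. This is impossible, since its eigenvalues $4,-6,9$ are not in arithmetic progression. Hence every L-cycle with this Higgs datum has
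\[
P=\lambda_1\tr(\Phi^2+\Phi-6)^2+\lambda_2(\tr\Phi^2-30)^2\,.
\]
The linearization of $\Phi^2+\Phi-6$ is multiplication by $5$ on the colour octet and by $-5$ on the weak triplet. These two multiplets therefore have equal masses, whatever the fermions are.

\section{How far does the classification extend?}

Three questions remain open.

\begin{itemize}
\item[1)] \emph{The boundary.} We have not decided which potentials on the boundary of $\Sigma(W,v)$ are attained exactly. The fixed point argument needs a neighbourhood of $b$.

\item[2)] \emph{Abelian factors.} Semisimplicity is used in Propositions~\ref{forms} and~\ref{conn}. Abelian gauge fields appear here only as unbroken subgroups or as the fields $z_\mu$. For L-cycles with nontrivial solutions of \eqref{singlet}, Proposition~\ref{action} describes only the sector in which these singlet fields vanish.

\item[3)] \emph{The number of fermions.} Our proof gives no useful bound on $\dim H$. The relations found in \cite{w3,w4,w5} concern one fixed fermion multiplet each, and Theorem~\ref{main} does not contradict them.
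\end{itemize}

\begin{thebibliography}{99}\footnotesize

\bibitem{w1} R.~Wulkenhaar, \emph{Gauge theories with graded differential Lie algebras}, \texttt{hep-th/9708071}.

\bibitem{w2} R.~Wulkenhaar, \emph{Non-commutative geometry with graded differential Lie algebras}, J.\ Math.\ Phys.\ \textbf{38} (1997) 3358--3390.

\bibitem{w3} R.~Wulkenhaar, \emph{The standard model within non-associative geometry}, Phys.\ Lett.\ B \textbf{390} (1997) 119--127.

\bibitem{w4} R.~Wulkenhaar, \emph{Grand unification in non-associative geometry}, \texttt{hep-th/9607237}.

\bibitem{w5} R.~Wulkenhaar, \emph{$\mathrm{SO}(10)$ unification in noncommutative geometry revisited}, \texttt{hep-th/9804046}.

\bibitem{is} B.~Iochum and T.~Sch\"ucker, \emph{Yang--Mills--Higgs versus Connes--Lott}, \texttt{hep-th/9501142}.

\bibitem{ch} A.~H.~Chamseddine, \emph{The scalar potential in noncommutative geometry}, \texttt{hep-th/9510215}.

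\bibitem{k1} T.~Krajewski, \emph{Classification of finite spectral triples}, \texttt{hep-th/9701081}.

\bibitem{k2} T.~Krajewski, \emph{Constraints on the scalar potential from spectral action principle}, \texttt{hep-th/9803199}.

\bibitem{bf} F.~Besnard and S.~Farnsworth, \emph{Particle models from special Jordan backgrounds and spectral triples}, \texttt{arXiv:2206.07039}.

\bibitem{f} S.~Farnsworth, \emph{Spectral geometry with exceptional symmetry and charged Higgs fields}, \texttt{arXiv:2506.21496}.

\bibitem{hlw} I.~I.~Hirschman, D.~S.~Liang and E.~N.~Wilson, \emph{Szeg\H o limit theorems for Toeplitz operators on compact homogeneous spaces}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{270} (1982) 351--376.

\bibitem{co} A.~Connes, \emph{The action functional in non-commutative geometry}, Commun.\ Math.\ Phys.\ \textbf{117} (1988) 673--683.

\bibitem{hc} Harish-Chandra, \emph{On representations of Lie algebras}, Ann.\ of Math.\ \textbf{50} (1949) 900--915.

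\bibitem{mo} G.~D.~Mostow, \emph{Equivariant embeddings in Euclidean space}, Ann.\ of Math.\ \textbf{65} (1957) 432--446.

\bibitem{pa} R.~S.~Palais, \emph{Imbedding of compact, differentiable transformation groups in orthogonal representations}, J.\ Math.\ Mech.\ \textbf{6} (1957) 673--678.

\bibitem{mu} D.~Mumford, \emph{Varieties defined by quadratic equations}, in: Questions on algebraic varieties (C.I.M.E., Varenna 1969), Cremonese, Rome 1970, 29--100.

\end{thebibliography}
\end{document}
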